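# Ranks of finite $p$-subgroups of Cremona groups without Riemann–Roch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loginov proved that a finite $3$-group of birational automorphisms of a rationally connected complex threefold is generated by four elements. The simplest proof known so far, due to Kollár and Zhuang, rests on the Hirzebruch–Riemann–Roch theorem and on intersection theory with invariant cycles. We replace both by one elementary induction on the dimension of the support of a coherent sheaf. For a group of rank $r$, it shows that all monomials of degree $10$ vanish in $\mathbb F_3[t_1,\dots,t_r]/(t_1^3,\dots,t_r^3)$. Hence $2r\le 9$.

## 1. Introduction

Varieties are irreducible and defined over $\mathbb C$. The *rank* $r(G)$ of a finite $p$-group $G$ is its minimal number of generators. We give a new proof of the following theorem.

**Theorem 1** (Loginov [Lo1]). *Let $X$ be a rationally connected threefold and let $G\subset\operatorname{Bir}(X)$ be a finite $3$-group. Then $r(G)\le4$. The bound is attained in $\operatorname{Cr}_3(\mathbb C)=\operatorname{Bir}(\mathbb P^3)$.*

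It costs nothing extra to treat all primes and all dimensions.

**Theorem 2** (Kollár–Zhuang [KZ]). *Let $X$ be a rationally connected variety of dimension $n$ and let $G\subset\operatorname{Bir}(X)$ be a finite $p$-group. Then $(p-1)\,r(G)\le pn$.*

### Previous proofs

For $n=p=3$, Prokhorov [Pr] obtained the bound $5$ for elementary abelian groups. Kuznetsova [Ku] obtained the bound $4$ apart from some exceptional cases, and Loginov completed the proof. His argument uses the equivariant minimal model program, orbifold Riemann–Roch, and results on groups acting on rational and K3 surfaces.

The simplest proof I know of in the literature is that of Kollár and Zhuang [KZ, Proposition 8 and Corollaries 9, 11], which builds on work of Haution [Ha]. They state Theorem 2 for abelian groups acting on smooth projective varieties. The general case follows by the Frattini reduction recalled in §3.

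Besides the three standard facts of §2, their proof has the following ingredients.

1. The Hirzebruch–Riemann–Roch theorem.
2. The denominators of the Todd polynomials. For threefolds, items 1 and 2 give $c_1c_2=24\chi(\mathcal O)$.
3. The representation of Chern numbers by invariant zero-cycles. This is proved by passing to Segre classes on $\mathbb P(T_X)$ and applying an equivariant moving lemma.

Together these produce a small orbit, and so a large stabilizer.

### What is new

The statements of Theorems 1 and 2 are known. The new contribution is the proof in §3. It keeps the three standard facts and replaces items 1–3 by a single lemma, proved from scratch by averaging a rational function and using the long exact cohomology sequence.

No form of Riemann–Roch, no characteristic class and no intersection product occurs, and no other theorem is imported in their place. The constant $p/(p-1)$, which in [KZ] comes from the Todd denominators, comes here from the identity $(\lambda-1)^p=\lambda^p-1$ in characteristic $p$.

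The appendix is not needed for Theorems 1 and 2. It uses a variant of the same count to answer a recent question of Loginov [Lo2] for abelian $p$-groups. As far as I know, that result is new.

### Sources of the ideas

Annihilating equivariant $K$-theory by elements of the representation ring, one stratum at a time, is the method of the localization theorems of Segal [Se] and Thomason [Th]; see also [EG, §5]. Haution [Ha, §5] used Euler characteristics of equivariant sheaves to find fixed points of $p$-groups. Our eigenfunction plays the role of the eigensections in [KZ]. Counting powers of the augmentation ideal modulo $p$ is familiar from Olson's work on zero-sum sequences [Ol]. No result of these papers is used below.

## 2. Three standard facts

**(A) Smooth models.** *A finite group $A$ of $\mathbb C$-automorphisms of a finitely generated field $L/\mathbb C$ acts biregularly on some smooth projective model of $L$.*

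Normalize a projective model of $L^A$ in $L$, and apply equivariant resolution of singularities [AW].

**(B) Cohomology.** *If $Y$ is smooth, projective and rationally connected, then $H^i(Y,\mathcal O_Y)=0$ for $i>0$.*

Indeed, $Y$ has no nonzero holomorphic $i$-forms for $i>0$ [De, Corollary 4.18], and Hodge symmetry applies.

**(C) Stabilizers.** *If $A=(\mathbb Z/p)^r$ acts faithfully on a smooth variety $Y$ of dimension $n$, then the stabilizer $A_y$ of each closed point $y$ has rank at most $n$.*

Suppose that $a\in A_y$ acts trivially on $\mathfrak m_y/\mathfrak m_y^2$. Its action on each $\mathcal O_{Y,y}/\mathfrak m_y^j$ is unipotent and of finite order, hence trivial. So $a$ acts trivially on $\mathcal O_{Y,y}$, and $a=1$. Thus $A_y$ embeds in $\operatorname{GL}_n(\mathbb C)$, and after diagonalization in $\mu_p^n$.

## 3. The proof

Let $A=(\mathbb Z/p)^r$ act faithfully on a smooth projective variety $Y$ of dimension $n$.

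The character group $\widehat A=\operatorname{Hom}(A,\mathbb C^*)$ is an $r$-dimensional vector space over $\mathbb F_p$, written multiplicatively. Let $R=\mathbb F_p[\widehat A]$ be its group ring. Let $I\subset R$ be the ideal generated by all $\lambda-1$ with $\lambda\in\widehat A$. For **any** basis $\lambda_1,\dots,\lambda_r$ of $\widehat A$, setting $t_i=\lambda_i-1$ gives

$$
R=\mathbb F_p[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p),\qquad I=(t_1,\dots,t_r). \tag{1}
$$

A finite-dimensional complex representation $V$ of $A$ has a class $[V]\in R$, namely the sum of its characters counted with multiplicity.

From now on, a *sheaf* means an $A$-equivariant coherent sheaf on $Y$. Its support is closed and $A$-invariant. Put

$$
e(\mathcal F)=\sum_i(-1)^i\,[H^i(Y,\mathcal F)]\in R .
$$

By the long exact cohomology sequence, $e$ is additive in exact sequences. If $\mathcal F\otimes\lambda$ denotes $\mathcal F$ with the action twisted by a character $\lambda$, then $e(\mathcal F\otimes\lambda)=\lambda\,e(\mathcal F)$.

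Let $M_d\subset R$ be the ideal generated by all $e(\mathcal F)$ with $\dim\operatorname{Supp}\mathcal F\le d$. In particular $M_{-1}=0$.

**Lemma.** *If $d\ge0$ and $k\ge(p-1)n$, then $I^{k+1}M_d\subset I^kM_{d-1}$.*

*Proof.* Let $\mathcal F\ne0$ be a sheaf whose support $Z$ has dimension at most $d$. We must show that $I^{k+1}e(\mathcal F)\subset I^kM_{d-1}$.

*Step 1. We may assume that $A$ permutes the irreducible components of $Z$ transitively.*

Otherwise, let $Z_1$ be the union of one orbit of components and $Z_2$ the union of the other components. Let $\mathcal F_1\subset\mathcal F$ be the subsheaf of sections supported on $Z_1$. Then $\mathcal F_1$ has support $Z_1$, and $\mathcal F/\mathcal F_1$ has support $Z_2$. Since $e(\mathcal F)=e(\mathcal F_1)+e(\mathcal F/\mathcal F_1)$, induction on the number of components gives the reduction.

Now fix any closed point $y\in Z$. By transitivity, an invariant closed subset of $Z$ that misses $y$ contains no component of $Z$. It therefore has dimension at most $d-1$.

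*Step 2. If a character $\lambda$ is trivial on $A_y$, then $(\lambda-1)\,e(\mathcal F)\in M_{d-1}$.*

The finite orbit $Ay$ lies in an affine open set. Choose a regular function $h$ on that set which equals $1$ at $y$ and $0$ at the other points of the orbit. The rational function

$$
f=\sum_{a\in A}\lambda(a)^{-1}\,(a\cdot h)
$$

satisfies $a\cdot f=\lambda(a)f$ for all $a\in A$. It is regular at $y$, and $f(y)=|A_y|\neq0$.

The divisor of poles $D$ of $f$ is therefore invariant and misses $y$. The inclusion and multiplication by $f$ are two maps $\mathcal O_Y(-D)\to\mathcal O_Y$, and both are isomorphisms near $y$. Tensor them with $\mathcal F$ and put $\mathcal F'=\mathcal F\otimes\mathcal O_Y(-D)$. We obtain equivariant maps

$$
\mathcal F'\xrightarrow{\ 1\ }\mathcal F,\qquad \mathcal F'\otimes\lambda\xrightarrow{\ f\ }\mathcal F .
$$

Their kernels and cokernels are supported on invariant closed subsets of $Z$ that miss $y$, so these supports have dimension at most $d-1$. By additivity,

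$$
e(\mathcal F')\equiv e(\mathcal F)\quad\text{and}\quad \lambda\,e(\mathcal F')\equiv e(\mathcal F)\pmod{M_{d-1}} .
$$

Hence $(\lambda-1)\,e(\mathcal F)\in M_{d-1}$.

*Step 3. Counting exponents.*

By (C), the characters trivial on $A_y$ form a subspace of $\widehat A$ of codimension at most $n$. Choose the basis in (1) so that $\lambda_i$ is trivial on $A_y$ for all $i>n$.

The ideal $I^{k+1}$ is generated by the nonzero monomials of degree $k+1$ in the $t_i$. In such a monomial every exponent is at most $p-1$. Since $k+1>(p-1)n$, the monomial involves some $t_i$ with $i>n$. Write it as $m\,t_i$ with $m\in I^k$. By Step 2, $m\,t_i\,e(\mathcal F)\in I^kM_{d-1}$. ∎

**Proof of Theorem 2.** We first pass to the Frattini quotient, as in [Ku, Lo1]. Let $r=r(G)$ and let $\Phi$ be the Frattini subgroup of $G$. By Burnside's basis theorem, $A=G/\Phi\cong(\mathbb Z/p)^r$. By Galois theory, $A$ acts faithfully on the field $\mathbb C(X)^\Phi$. By (A), it acts faithfully on a smooth projective model $Y$ of this field. The variety $Y$ has dimension $n$, and it is rationally connected because $X$ dominates it.

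By (B) we have $e(\mathcal O_Y)=1$, so $M_n=R$. Applying the Lemma $n+1$ times gives

$$
I^{pn+1}=I^{pn+1}M_n\subset I^{pn}M_{n-1}\subset\dots\subset I^{(p-1)n}M_{-1}=0 .
$$

By (1), however, $(t_1\cdots t_r)^{p-1}$ is a nonzero element of $I^{(p-1)r}$. Hence $(p-1)r\le pn$. ∎

**Proof of Theorem 1.** For $p=n=3$, Theorem 2 reads $2r(G)\le9$. So $r(G)\le4$.

For sharpness we use the usual example, as in [Lo1]. The group $\mu_3^3$ acts faithfully on the smooth cubic surface

$$
S=\{x_0^3+x_1^3+x_2^3+x_3^3=0\}\subset\mathbb P^3
$$

by scaling $x_1,x_2,x_3$. The group $\mu_3$ acts faithfully on $\mathbb P^1$. Hence $\mu_3^4$ acts faithfully on the rational threefold $S\times\mathbb P^1$. ∎

## Appendix. A sharper bound for abelian $p$-groups

For a finite abelian group $G$ with invariant factors $d_1,\dots,d_r$, put $c(G)=\sum_i(1-1/d_i)$. Loginov shows that if $c(G)\le n$, then $G$ acts faithfully on a rationally connected $n$-fold. He proves the converse for $n\le3$ and asks whether it holds for all $n$ [Lo2, Proposition 1.7, Theorem 1.2, Question 1.8].

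Theorem 2 answers this for elementary abelian groups. Carrying out the count on the quotient variety answers it for all abelian $p$-groups.

**Theorem 3.** *Let $X$ be a rationally connected variety of dimension $n$ and let $G\subset\operatorname{Bir}(X)$ be a finite abelian $p$-group. Then $c(G)\le n$.*

Besides (B) and Hironaka's resolution theorem, we use two classical results.

* Quotient singularities are rational [KM, Proposition 5.15]. In particular, resolving them does not change $\chi(\mathcal O)$.
* For Cartier divisors $B_1,\dots,B_N$ on a projective $n$-fold, $\chi(\mathcal O(\sum_j x_jB_j))$ is a polynomial of degree at most $n$ in $x\in\mathbb Z^N$ (Snapper; see [Kl, Chapter I, §1]). Being integer-valued, it is a $\mathbb Z$-linear combination of products $\prod_j\binom{x_j}{k_j}$ with $\sum_j k_j\le n$.

*Proof.* We may assume $G\neq1$. Let $q=\max_i d_i$, $K=\mathbb C(X)$ and $L=K^G$. By Kummer theory there are eigenfunctions $f_1,\dots,f_r\in K^*$ with $f_i^{d_i}\in L$ such that the decomposition of $K$ into $G$-eigenspaces is

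$$
K=\bigoplus_a Lf^a,\qquad f^a=\prod_i f_i^{a_i},\quad 0\le a_i<d_i .
$$

Choose a smooth projective model $W$ of $L$ and a simple normal crossing divisor $B=\sum_{j=1}^N B_j$ on it such that $\operatorname{div}(f_i^{d_i})=\sum_jm_{ij}B_j$ for all $i$. Let $\pi\colon V\to W$ be the normalization of $W$ in $K$.

The map $\pi$ is étale over $W\setminus B$. Consider a small polydisc in $W$ with coordinates adapted to $B$. Each connected component of its preimage is normal and is dominated by the Galois cover $(z_1,\dots,z_n)\mapsto(z_1^q,\dots,z_n^q)$. Thus $V$ has quotient singularities. A resolution of $V$ is birational to $X$, so (B) gives $\chi(\mathcal O_V)=1$.

Put $\ell_j(a)=\sum_i(q/d_i)\,m_{ij}\,a_i$. For $h\in L^*$, the function $hf^a$ is integral over an open set of $W$ exactly when $(hf^a)^q\in L$ is regular there. This means that $q\operatorname{div}h+\sum_j\ell_j(a)B_j\ge0$ on that set. We obtain the standard decomposition

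$$
\pi_*\mathcal O_V\cong\bigoplus_a\mathcal O_W\Big(\sum_j\lfloor \ell_j(a)/q\rfloor B_j\Big).
$$

Its Euler characteristic is $1$. By Snapper's theorem, there are therefore integers $k_j\ge0$ with $\sum_jk_j\le n$ such that

$$
\sum_a\prod_j\binom{\lfloor \ell_j(a)/q\rfloor}{k_j}\not\equiv0\pmod p. \tag{2}
$$

For any integer $\ell=qm+\rho$ with $0\le\rho<q$, we have $(1+u)^\ell=(1+u^q)^m(1+u)^\rho$ in $\mathbb F_p[[u]]$. So the coefficient of $u^{qk}$ in $(1+u)^\ell$ is $\binom{\lfloor\ell/q\rfloor}{k}$. Hence the sum in (2) is the coefficient of $\prod_ju_j^{qk_j}$ in the following series over $\mathbb F_p$:

$$
\sum_a\prod_j(1+u_j)^{\ell_j(a)}
=\prod_i\big(1+w_i+\dots+w_i^{d_i-1}\big)
=\prod_i(w_i-1)^{d_i-1},
$$

where $w_i=\prod_j(1+u_j^{q/d_i})^{m_{ij}}$. Here we used that $d_i$ and $q/d_i$ are powers of $p$.

Every term of $w_i-1$ has degree at least $q/d_i$. So every term of the series has degree at least $\sum_i(d_i-1)q/d_i=q\,c(G)$. By (2), some nonzero term has degree at most $qn$. Therefore $c(G)\le n$. ∎

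Combined with Loginov's construction, this shows that a finite abelian $p$-group $G$ acts faithfully on some rationally connected $n$-fold if and only if $c(G)\le n$. The argument does not settle his question for groups whose order is not a prime power.
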